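# The Euler–Maruyama scheme has pathwise order one in Wasserstein distance for systems of SDEs with a discontinuous drift coefficient

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $d$-dimensional stochastic differential equations (SDEs) with a Lipschitz continuous, uniformly elliptic diffusion coefficient and a drift coefficient that may jump along hypersurfaces. For such equations the Euler–Maruyama scheme has, in general, strong order at most $1/2$. Milstein-type methods essentially reach the order $3/4$, and no method based on the values of the driving Brownian motion on a fixed grid can do better in general.

We show that both barriers disappear if the scheme and the solution are coupled differently. For bounded coefficients there is a Brownian motion such that the Euler–Maruyama scheme with $n$ equidistant steps driven by it is within $c(\ln n)^\gamma/n$ of the solution, uniformly in time and in every $L_p$. For coefficients of linear growth we obtain the order $1-$. Thus the law of the plain Euler path converges with order one, up to these losses, in all Wasserstein distances on path space. To our knowledge, the best general order known before was $2/3-$, for scalar equations with smooth coefficients. We also show that a logarithmic factor is unavoidable, and that without ellipticity no coupling lifts the Milstein scheme above the order $3/4$.

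## 1. Introduction

Let $d\in\mathbb N$, let $W$ be a $d$-dimensional Brownian motion on a probability space $(\Omega,\mathcal F,\mathbb P)$, and let $X$ be the strong solution of
$$dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dW_t,\quad t\in[0,1],\qquad X_0=x_0\in\mathbb R^d,\tag{1}$$
with Borel coefficients $\mu\colon\mathbb R^d\to\mathbb R^d$ and $\sigma\colon\mathbb R^d\to\mathbb R^{d\times d}$. For a Brownian motion $B$, the time-continuous Euler–Maruyama scheme $\widehat X^B_n$ starts at $x_0$ and satisfies
$$\widehat X^B_{n,t}=\widehat X^B_{n,i/n}+\mu(\widehat X^B_{n,i/n})(t-i/n)+\sigma(\widehat X^B_{n,i/n})(B_t-B_{i/n}),\qquad t\in(i/n,(i+1)/n].\tag{2}$$

Much recent work concerns the case where $\mu$ is only piecewise Lipschitz continuous. Leobacher and Szölgyenyi [18] introduced a transformation that removes the discontinuity and obtained a method of order $1/2$. The scheme $\widehat X_n^W$ has $L_p$-order $1/2$ for $d=1$ [20] and $1/2-$ for general $d$ [19]; here $r-$ means $r-\delta$ for every $\delta>0$. See [7] for measurable drift and [23] for the order $3/4-$ with scalar additive noise.

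Under piecewise smoothness, a transformed Milstein scheme has order $3/4$ for $d=1$ [21]. This is optimal among all methods that evaluate $W$ at $n$ fixed times [10, 22]. Adaptive step sizes give order $1$ for $d=1$ [29]. Rauhögger [25] obtained the order $3/4-$ in every dimension. His method needs the inverse of the transformation and, for non-commutative noise, Lévy areas. He reports that the inversion is infeasible even in simple examples, and he conjectures that the untransformed Milstein scheme has the same order.

The question behind this work is how accurately an implementable scheme can reproduce the paths of (1). In many simulations no Brownian path is prescribed, and only the law of the simulated path matters. The relevant error is then the Wasserstein distance
$$\mathcal W_p(X,\widehat X_n)=\inf\big(\mathbb E\|U-V\|_\infty^p\big)^{1/p},$$
where the infimum is taken over all pairs of processes with the laws of $X$ and $\widehat X_n^W$.

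This distance is not fully understood even for smooth coefficients. For scalar elliptic equations, Alfonsi, Jourdain and Kohatsu-Higa [1] proved the order $2/3-$. Clément and Gloter [5] obtained the bound $c\ln(n)/n$ for scalar equations with a linear diffusion coefficient. Davie [8] proved order $1$ in a Wasserstein sense for a scheme without Lévy areas, for smooth systems under a non-degeneracy condition. For the law at a single time, order one up to logarithms is known for smooth elliptic systems [2] and for certain irregular drifts with additive noise [3]. Exact samplers of a different kind were recently constructed for elliptic equations with continuously differentiable coefficients [4]. For a discontinuous drift we know of no bound on $\mathcal W_p$ better than the strong error.

We prove that, in every dimension, there are Brownian motions $W^n$ with
$$\Big(\mathbb E\big\|X-\widehat X_n^{W^n}\big\|_\infty^p\Big)^{1/p}\le c\,\frac{(\ln n)^\gamma}{n},\tag{3}$$
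see Theorem 1. We assume that $\sigma$ is bounded, Lipschitz continuous and uniformly elliptic, and that $\mu$ is bounded and has variation at most $Kr^{d-1}$ on balls of radius $r\le1$. The discontinuity surfaces may cross and have corners, and the scheme does not use their location. Theorem 2 gives the order $1-$ for all uniformly elliptic equations in the class of [25], whose coefficients may be unbounded. Theorem 3 shows that a logarithm is necessary in (3) and that ellipticity cannot be dropped.

The Brownian motion $W^n$ differs from $W$, and its construction looks into the future of $W$. Hence (3) is consistent with the lower bounds of [10, 22]. It does not decide the conjecture of [25], which concerns a scheme driven by $W$ itself.

The proof uses the dyadic construction of Komlós, Major and Tusnády [16], as do [5, 8], and it compares bridges, as does [1]. We couple the schemes with step sizes $2h$ and $h$ first at the final time and then at successive midpoints.

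The main difficulty is that, near a discontinuity, the natural pointwise bound for the relative difference of the two transition densities is only $\sqrt h$. We show that this difference has a special structure (Lemma 6). In the terminal point it is the divergence of a vector field of size $h$. In the initial point it is, up to a sufficiently small error, a constant factor, and such a factor cancels in the law of a bridge. Consequently each dyadic level contributes an error of order $h$ only.

Section 2 contains the results and Section 3 their proofs. Examples are given in Section 4. The known facts that we use are stated in Section 5.

## 2. Error estimates for the Euler–Maruyama scheme

We write $|\cdot|$ for the Euclidean norm of vectors, matrices and tensors, and $B_r(x)$ for an open ball. We assume that $\Omega$ carries a uniformly distributed random variable independent of $W$. Consider the following conditions.

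**(A)** $\mu$ is bounded, its distributional derivative $D\mu$ is a Radon measure, and there is $K<\infty$ with
$$|D\mu|(B_r(x))\le Kr^{d-1}\qquad\text{for all }x\in\mathbb R^d,\ r\in(0,1].\tag{4}$$

**(B)** $\sigma$ is bounded and Lipschitz continuous.

**(C)** There is $\lambda_0>0$ with $\sigma\sigma^\top\ge\lambda_0I$ on $\mathbb R^d$.

**Theorem 1.** *Assume (A), (B) and (C). There are a number $\gamma$, depending only on $d$, and Brownian motions $W^n$ on $\Omega$ with the following property. For every $p\in[1,\infty)$ there is $c<\infty$ such that (3) holds for all $n\ge2$.*

By **(R)** we denote the assumptions of the main theorem of [25], which are conditions (A) and (B) of that article. They require the following.

- There is an orientable $C^5$-hypersurface $\Theta$ of positive reach, with unit normal $\mathfrak n$, such that $\inf_\Theta|\sigma^\top\mathfrak n|>0$.
- Both $\mathfrak n$ and the jump of $\mu$ across $\Theta$ divided by $2|\sigma^\top\mathfrak n|^2$ have $C^4$-extensions to a neighbourhood of $\Theta$, with derivatives up to order four bounded on $\Theta$.
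- Off $\Theta$ the coefficients are $C^1$, and $\mu,\mu',\sigma'$ are Lipschitz continuous for the intrinsic metric of $\mathbb R^d\setminus\Theta$.
- $\sigma$ is Lipschitz continuous, and $\mu,\sigma$ are bounded on an $\varepsilon$-neighbourhood of $\Theta$.

**Theorem 2.** *Assume (R) and (C), and let $\delta\in(0,1)$. There are Brownian motions $W^n$ on $\Omega$ such that for every $p\in[1,\infty)$ there is $c<\infty$ with*
$$\Big(\mathbb E\big\|X-\widehat X_n^{W^n}\big\|_\infty^p\Big)^{1/p}\le\frac c{n^{1-\delta}}\qquad\text{for all }n\in\mathbb N.$$

The law of $\widehat X^B_n$ does not depend on $B$. We therefore obtain a statement about the usual scheme.

**Corollary 1.** *Assume (A), (B) and (C). Then $\mathcal W_p(X,\widehat X_n)\le c(\ln n)^\gamma/n$ for $n\ge2$. In particular, every $F\colon C([0,1],\mathbb R^d)\to\mathbb R$ with Lipschitz constant $1$ satisfies*
$$\big|\mathbb EF(X)-\mathbb EF(\widehat X_n^W)\big|\le c(\ln n)^\gamma/n .$$
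*Under (R) and (C) both bounds hold with $cn^{-1+\delta}$ on the right.*

We turn to lower bounds. As in [25], the Milstein scheme is defined with the derivative of $\sigma$ set to zero on $\Theta$.

**Theorem 3.**

(i) *There is a scalar equation with smooth coefficients satisfying (A), (B) and (C), and there is $c>0$, such that $\mathcal W_1(X,\widehat X_n)\ge c\ln(n)/n$ for all large $n$.*

(ii) *There is an equation with $d=2$ and commutative noise satisfying (A), (B) and (R), and there is $c>0$, with the following property. If $n\ge4$ and $Z$ is the Euler–Maruyama or the Milstein scheme with $n$ steps, driven by an arbitrary Brownian motion, then $(\mathbb E|X_1-Z_1|^2)^{1/2}\ge cn^{-3/4}$.*

Thus Theorem 1 is sharp up to the value of $\gamma$, which we have not optimized.

## 3. Proofs

Subsections 3.2 to 3.5 treat an equation that is close to Brownian motion. We estimate the transition densities of its Euler schemes, compare two step sizes, and construct the coupling. In Subsection 3.6 we reduce (1) to this case by rescaling short time intervals. Subsection 3.7 contains the lower bounds. The labels (F1) to (F6) refer to Section 5.

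### 3.1. Notation

Let $U,V$ be random elements of $\mathbb R^d$ or of a space of continuous paths with the supremum norm. We write $U\approx_{\delta,\alpha}V$ if their laws have a coupling under which the distance exceeds $\delta$ with probability at most $\alpha$. We use the same notation for laws.

The density of $N(0,tI)$ is $\varphi_t$, and $G_tf=\varphi_t*f$. We write $\varphi_t(x,y)=\varphi_t(y-x)$, and likewise for the kernel $g_t$ defined below.

### 3.2. The normalized equation

Let $\ell$ be large and $0<\eta\le\ell^{-\kappa}$, where $\kappa\ge3$. Let $b$ be a Borel vector field and $a$ a field of symmetric matrices such that, for all $x,y\in\mathbb R^d$ and $r\le1$,
$$|b|\le\eta,\quad|a-I|\le\eta,\quad|a(x)-a(y)|\le\eta|x-y|,\quad|Db|(B_r(x))\le\eta r^{d-1}.\tag{5}$$
Let $Y$ solve $dY=b(Y)dt+a^{1/2}(Y)dW$ on $[0,1]$ with $Y_0=0$. Let $Y^h$ be its time-continuous Euler scheme with step size $h$. We call $h$ *admissible* if $h=2^{-j}\ge e^{-\ell}$ for some $j\in\mathbb N_0$.

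**Proposition 1.** *There are $\kappa,\ell_0,c>0$, depending only on $d$, such that the following holds. Let $\ell\ge\ell_0$, assume (5) with $\eta\le\ell^{-\kappa}$, and let $b=0$ outside $B_{2\ell}(0)$. Then for all admissible $h$,*
$$Y^h\approx_{\delta,\alpha}Y\qquad\text{with}\quad\delta=h+2e^{-\ell/4},\quad\alpha=e^{-c\ell}.$$

Until the end of Subsection 3.5, constants $c$ depend only on $d$, and $\ell$ is large in terms of $d$. We write $A\prec B$, or $A=O(B)$, if $|A|\le\ell^CB$ with an exponent $C$ that depends only on $d$ and **not on $\kappa$**. Only finitely many exponents occur, and $\kappa$ is chosen larger than all of them at the end. Hence a quantity that is $O(\eta)$ may be assumed small. Note that $\sum_{j\le1/h}1/j\prec1$ for admissible $h$.

Put $g_t=\varphi_{(1+\ell^{-2})t}$. Then
$$g_s*g_t=g_{s+t},\qquad\varphi_t\le2g_t,\qquad g_t(w)\le e^{\varrho^2/2}\varphi_t(w)\ \text{ if }|w|\le\varrho\ell\sqrt t.\tag{6}$$
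Let $k$ be the density of $N(m,tA)$, where $t\le1$, $|m|\le2\eta t$ and $|A-I|\le2\eta$. Since $\eta\le\ell^{-3}$, we have $k(w)\le c\,e^{-|w|^2/(8\ell^2t)}g_t(w)$. Therefore
$$|w|^i\,|\nabla^jk(w)|\prec t^{(i-j)/2}g_t(w),\qquad0\le i,j\le3.\tag{7}$$
Derivatives of a normal density with respect to its mean and its covariance are, up to constant factors, spatial derivatives of order one and two. So (7) controls them as well.

### 3.3. Estimates for the transition densities

Fix an admissible $h$. For multiples $t\le1$ of $h$, let $Q_t$ be the transition operator of the Euler chain with step size $h$. Let $q_t(x,y)$ be its kernel, with $q_0(x,\cdot)=\delta_x$.

We use a discrete perturbation expansion in the spirit of Konakov and Mammen [17]. Since $\eta$ absorbs logarithmically divergent sums, we can expand around the standard heat kernel.

**Lemma 1.** *For $t\in\{h,2h,\dots,1\}$,*
$$|q_t-\varphi_t|+\sqrt t\,|\nabla_y(q_t-\varphi_t)|\prec\eta\,g_t .$$
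*The only property of the Borel function $b$ needed here is $|b|\le\eta$.*

*Proof.* We use induction on $t=mh$. Suppose that the left-hand side is at most $g_s$ at all times $0<s<t$. Then $q_s+\sqrt s|\nabla_yq_s|\prec g_s$ at these times. Telescoping gives
$$(q_t-\varphi_t)(x,y)=\sum_{j=1}^m\int q_{t-jh}(x,z)D_j(z,y)\,dz,$$
where $D_j$ is the kernel of $(Q_h-G_h)G_{(j-1)h}$. Thus $D_j(z,\cdot)$ is the difference of the densities of $N(z+hb(z),\,jhI+h(a(z)-I))$ and $N(z,jhI)$. Let $A_j$ be the same difference with $b(z)$ replaced by $0$.

By (7), each of the quantities
$$D_j,\quad\sqrt{jh}\,\nabla_yD_j,\quad A_j,\quad\nabla_y(D_j-A_j),\quad(\nabla_y+\nabla_z)A_j$$
is $O(\eta j^{-1}g_{jh})$. In the last one only $a(z)$ is differentiated.

Hence the $j$-th summand is $O(\eta j^{-1}g_t)$. For $j>m/2$ its $y$-gradient is $O(\eta j^{-1}t^{-1/2}g_t)$. For $j\le m/2$ we obtain the same gradient bound by writing $\nabla_yD_j=-\nabla_zA_j+O(\eta j^{-1}g_{jh})$ and integrating by parts.

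Summation over $j$ gives the claim at time $t$, with an exponent that does not depend on $t$. For large $\kappa$ this implies the induction hypothesis at time $t$. ∎

From here until the proof of Proposition 1 we assume in addition that **$b$ and $a$ are smooth with bounded derivatives**. No bounds other than (5) enter the estimates. Covering $\mathbb R^d$ by cubes of diameter comparable to $\sqrt u$, we get from (5)
$$\int\varphi_u(z-m)\,|\nabla b(z)|\,dz\le c\,\eta\,u^{-1/2},\qquad m\in\mathbb R^d,\ 0<u\le2.\tag{8}$$

Consider parameters $\theta=(\beta,A)$ with $|\beta|\le\eta$ and $A$ symmetric, $|A-I|\le\eta$. Let $k_\theta$ be the density of $N(h\beta,hA)$, and put
$$K_\theta f(x)=\mathbb Ef(x+Z),\qquad Z\sim N\big(h\beta,\,h(A-I/2)\big).$$
Set $\theta(x)=(b(x),a(x))$ and $\theta_*=(0,I)$. Then $Q_hf(x)=(K_{\theta(x)}G_{h/2}f)(x)$ and $K_{\theta_*}=G_{h/2}$.

With $\mathcal Df=(\nabla f,\frac12\nabla^2f)$ we have $\partial_\theta K_\theta f=hK_\theta\mathcal Df$, so that
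$$K_\theta f-K_{\theta'}f=h\int_0^1(\theta-\theta')\cdot K_{\theta'+\lambda(\theta-\theta')}\mathcal Df\,d\lambda.\tag{9}$$
Moving derivatives onto the normal density and using (7), we also get
$$|K_\theta f|\prec g_{h/2}*|f|,\qquad|K_\theta f-G_{h/2}f|\prec\eta\min\big(g_{h/2}*|f|,\ \sqrt h\,g_{h/2}*|\nabla f|\big).\tag{10}$$

Fix $y$. For $t\in\{0,h,\dots,1-h\}$ put
$$\bar t=t+h/2,\qquad v_t=G_{h/2}\,q_t(\cdot,y),\qquad w_t=v_t-\varphi_{\bar t}(\cdot,y),$$
where $v_0=\varphi_{h/2}(\cdot,y)$. Then $q_{t+h}(x,y)=K_{\theta(x)}v_t(x)$.

**Lemma 2.** *For these $t$, for $k\in\{0,1,2\}$ and for all $s>0$,*
$$|\nabla^kw_t|\prec\eta\,\bar t^{\,-k/2}g_{\bar t}(\cdot,y),\qquad g_s*|\nabla^3w_t|\prec\eta\,\bar t^{\,-1}(s\wedge\bar t)^{-1/2}g_{s+\bar t}(\cdot,y).\tag{11}$$
*The function $v_t$ satisfies the same bounds without the factor $\eta$.*

*Proof.* We have $w_0=0$. Suppose that (11) holds at all grid times $r<t$ with "$\prec\eta$" replaced by "$\le$". By (7), the asserted bounds for $v_r$ follow. Put $F_r(x)=K_{\theta(x)}v_r(x)-G_{h/2}v_r(x)$. By (9), (10) and the chain rule,
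$$|F_r|\prec\eta h\,\bar r^{\,-1}g_{r+h}(\cdot,y),\tag{12}$$
$$|\nabla F_r|\prec\eta h\,g_{h/2}*\big(|\nabla^2v_r|+|\nabla^3v_r|\big)+h\,\bar r^{\,-1/2}\,|\nabla b|\,g_{r+h}(\cdot,y).$$
The function $z\mapsto g_s(x,z)g_{r+h}(z,y)/g_{s+r+h}(x,y)$ is a normal density with covariance $uI$, where $(s\wedge\bar r)/2\le u\le2$. So (8) and the induction hypothesis give
$$g_s*|\nabla F_r|\prec\eta h\,\bar r^{\,-1}(s\wedge\bar r)^{-1/2}g_{s+r+h}(\cdot,y).\tag{13}$$

Since $v_{r+h}=G_hv_r+G_{h/2}F_r$, we have $w_t=\sum_{r<t}G_{t-r-h/2}F_r$. Here $t-r-h/2\ge(t-r)/2$. For $k\le2$, (12) yields
$$|\nabla^kw_t|\prec\eta\sum_{r<t}h\,(t-r)^{-k/2}\,\bar r^{\,-1}g_{\bar t}(\cdot,y)\prec\eta\,\bar t^{\,-k/2}g_{\bar t}(\cdot,y).$$
For $k=3$ the same argument bounds the sum over $r<t/2$ by $O(\eta\bar t^{\,-3/2}g_{\bar t}(\cdot,y))$.

If $r\ge t/2$, we put two derivatives on the heat kernel and one on $F_r$. By (13), these terms contribute
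$$O\Big(\eta\sum_{t/2\le r<t}\frac h{t-r}\;\bar t^{\,-1}(s\wedge\bar t)^{-1/2}g_{s+\bar t}(\cdot,y)\Big)$$
to $g_s*|\nabla^3w_t|$. This proves (11) with an exponent independent of $t$, which closes the induction. ∎

There is no uniform bound for $\nabla_xq_t$, because the first step of the scheme contains $b(x)$. We therefore introduce $\tilde q_t(x,y)=K_{(0,a(x))}v_{t-h}(x)$. This is the density obtained by omitting the drift in the first step.

**Lemma 3.** *For $t\in\{h,2h,\dots,1\}$,*
$$|q_t-\tilde q_t|\prec\eta h\,t^{-1/2}g_t,\qquad|\tilde q_t-\varphi_t|+\sqrt t\,|\nabla_{x,y}(\tilde q_t-\varphi_t)|\prec\eta\,g_t.$$

*Proof.* The first bound follows from (9) and Lemma 2.

For fixed $x$, the function $\tilde q_t(x,\cdot)$ is the transition density of the scheme with drift $b\mathbf 1_{\mathbb R^d\setminus\{x\}}$, since the chain almost surely does not return to $x$. So Lemma 1 gives the bounds for $\tilde q_t-\varphi_t$ and its $y$-gradient.

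Finally, the chain rule, (10) and Lemma 2 give
$$\nabla_x\tilde q_t=K_{(0,a(x))}\nabla v_{t-h}+O(\eta ht^{-1}g_t)=G_{h/2}\nabla v_{t-h}+O(\eta t^{-1/2}g_t)=\nabla_x\varphi_t+O(\eta t^{-1/2}g_t).\qquad∎$$

### 3.4. Comparison of two step sizes

Let $h\le1/2$ be admissible. Let $P_t$ and $p_t$ be the transition operators and kernels of the scheme with step size $2h$. Lemma 1 applies to $p_t$ as well.

Let $e_h$ be the kernel of $P_{2h}-Q_{2h}$. For $S\in\{2h,4h,8h,\dots,1/2\}$, let $e_S$ be the kernel of $(P_S-Q_S)Q_S$.

**Lemma 4.** *For $S\in\{h,2h,4h,\dots,1/2\}$ we have $|e_S|\prec\eta h\,S^{-1/2}g_{2S}$.*

*Proof.* Fix $o,y\in\mathbb R^d$. Telescoping gives $e_S(o,y)=\sum_sI_s$, where $s$ runs through the multiples of $2h$ in $[0,S)$, $t=2S-s-2h$, and
$$I_s=\iint p_s(o,x)\,k_{\theta(x)}(z-x)\,\big[K_{\theta(x)}v_t(z)-K_{\theta(z)}v_t(z)\big]\,dz\,dx.$$
Put $U_k=g_{h/2}*|\nabla^kv_t|$. Since $\bar t\ge S/2$, Lemma 2 yields
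$$U_k\prec S^{-k/2}g_{t+h}(\cdot,y)\ \ (k=1,2),\qquad g_{s+h}*U_3\prec S^{-1}s^{-1/2}g_{2S}(\cdot,y)\ \ (s>0).\tag{14}$$
By (9), the square bracket is $O\big(\eta h(U_1(z)+|x-z|U_2(z))\big)$. Hence $I_0\prec\eta hS^{-1/2}g_{2S}(o,y)$.

Now let $s>0$. Write $\rho=p_s(o,\cdot)$, $\theta^{(1)}=b$, $\theta^{(2)}=a$ and $\psi=G_{h/2}\mathcal Dv_t$. By (9) and (10), the square bracket equals
$$h\,(\theta(x)-\theta(z))\cdot\psi(z)+O\Big(h^{3/2}\sum_{k=1}^2|\theta^{(k)}(x)-\theta^{(k)}(z)|\,U_{k+1}(z)\Big).\tag{15}$$
Put $w=z-x$ and insert $\theta(z)-\theta(x)=\int_0^1\nabla\theta(x+\lambda w)\,w\,d\lambda$. After the substitution $m=x+\lambda w$, the first term of (15) contributes
$$-h\int_0^1\!\!\iint\big(\nabla\theta(m)\,w\big)\cdot\psi\big(m+(1-\lambda)w\big)\;\rho(m-\lambda w)\;k_{\theta(m-\lambda w)}(w)\,dw\,dm\,d\lambda$$
to $I_s$. By (7) and the Lipschitz continuity of $a$,
$$w\,k_{\theta(m-\lambda w)}(w)=w\,k_{(0,a(m))}(w)+O(hg_h(w))=-h\,a(m)\nabla k_{(0,a(m))}(w)+O(hg_h(w)).$$
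We integrate by parts in $w$ for fixed $m$ and $\lambda$. The derivative falls only on $\psi$ and $\rho$. Returning to the variables $x,z$, we obtain
$$|I_s|\prec h^2\sum_{k=1}^2\int_0^1\!\!\iint g_h(x,z)\,\big|\nabla\theta^{(k)}(x+\lambda(z-x))\big|\,\Big[(\rho+|\nabla\rho|)(x)\,U_k(z)+\rho(x)\,U_{k+1}(z)\Big]dz\,dx\,d\lambda.\tag{16}$$
This bound also covers the remainder in (15), because $|w|k_\theta(w)\prec\sqrt h\,g_h(w)$.

By Lemma 1, $\rho+\sqrt s|\nabla\rho|\prec g_s(o,\cdot)$. For $k=2$ we use $|\nabla a|\le c\eta$ and (14). The corresponding term of (16) is $O(\eta h^2s^{-1/2}S^{-1}g_{2S}(o,y))$.

For $k=1$, the square bracket in (16) is $O\big((sS)^{-1/2}g_s(o,x)g_{t+h}(z,y)\big)$. The function
$$(x,z)\mapsto g_s(o,x)\,g_h(x,z)\,g_{t+h}(z,y)/g_{2S}(o,y)$$
is the joint density of a scaled Brownian bridge on $[0,2S]$ at the times $s$ and $s+h\le S$. Under this density, $x+\lambda(z-x)$ is normal with covariance $uI$, where $s/2\le u\le2$. By (8), the term with $k=1$ is $O(\eta h^2s^{-1}S^{-1/2}g_{2S}(o,y))$.

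Thus $|I_s|\prec\eta h^2s^{-1}S^{-1/2}g_{2S}(o,y)$ for $s>0$. The claim follows from $\sum_{s>0}h/s\prec1$. ∎

The next lemma is the standard gradient bound for Stein's equation. Divergences are understood in the sense of distributions.

**Lemma 5.** *If $|f|\le\varphi_u(\cdot-m)$ and $\int f=0$, then $f=\operatorname{div}V$ with $|V|\le2\sqrt u\,\varphi_u(\cdot-m)$. The field $V$ depends measurably on any parameters of $f$.*

*Proof.* By scaling let $m=0$ and $u=1$. Let $(O_t)$ be the Ornstein–Uhlenbeck semigroup and $F=f/\varphi_1$. Mehler's formula gives $|\nabla O_tF|\le e^{-t}(1-e^{-2t})^{-1/2}$, and this bound has integral $\pi/2$ over $(0,\infty)$. Moreover, $\operatorname{div}(\varphi_1\nabla O_tF)=\varphi_1\partial_tO_tF$, and $O_tF\to0$ as $t\to\infty$. So we may take $V=-\varphi_1\int_0^\infty\nabla O_tF\,dt$. ∎

**Lemma 6.** *Let $T\in\{2h,4h,8h,\dots,1\}$. There are a vector field $V_T(x,y)$ and a function $\zeta_T(y)$ such that*
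$$p_T-q_T=\operatorname{div}_yV_T,\qquad|V_T|\prec\eta h\,g_T,\tag{17}$$
$$(p_T-q_T)(x,y)=\zeta_T(y)\,p_T(x,y)+O\big(\eta hT^{-1/2}g_T(x,y)\big),\qquad|\zeta_T|\prec\eta.\tag{18}$$

*Proof.* For $S\ge2h$ we have $P_{T-2S}(P_S-Q_S)Q_S=P_{T-S}Q_S-P_{T-2S}Q_{2S}$. Therefore
$$(p_T-q_T)(x,y)=\sum_{S\in\{h,2h,4h,\dots,T/2\}}\int p_{T-2S}(x,z)\,e_S(z,y)\,dz.\tag{19}$$
The sum has at most $2\ell$ terms.

Each function $e_S(z,\cdot)$ has integral zero. By Lemmas 4 and 5, it is the divergence of a field that is $O(\eta hg_{2S}(z,\cdot))$. Inserting these fields into (19) gives (17).

The term with $S=T/2$ in (19) is $e_{T/2}$, which is part of the error in (18). For $S\le T/4$ put
$$\zeta^S(y)=\int e_S(z,y)\,dz\Big/\int p_{2S}(z,y)\,dz.$$
The denominator is at least $1/2$ by Lemma 1, so $|\zeta^S|\prec\eta hS^{-1/2}\le\eta$.

The function $e_S(\cdot,y)-\zeta^S(y)p_{2S}(\cdot,y)$ has integral zero. By Lemmas 4 and 5, it is the divergence, now in $z$, of a field that is $O(\eta hg_{2S}(\cdot,y))$. We integrate by parts against $p_{T-2S}(x,\cdot)$, whose gradient is $O(T^{-1/2}g_{T-2S})$. This gives
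$$\int p_{T-2S}(x,z)\,e_S(z,y)\,dz=\zeta^S(y)\,p_T(x,y)+O\big(\eta hT^{-1/2}g_T(x,y)\big).$$
Hence (18) holds with $\zeta_T=\sum_{S\le T/4}\zeta^S$. ∎

### 3.5. The dyadic coupling

We first turn a bound in divergence form into a coupling. The idea is that of Dacorogna and Moser [6].

**Lemma 7.** *Let $\hat\varphi=\varphi_u(\cdot-m)$ and $\hat g=g_u(\cdot-m)$. Let $f_0,f_1\ge0$ satisfy $|f_i-\hat\varphi|\le\hat g/4$ and*
$$f_1-f_0=\operatorname{div}V+R,\qquad|V|+\sqrt u\,|R|\le\delta\hat g.$$
*Then the probability densities $F_i=f_i/\int f_i$ satisfy $F_0\approx_{c\delta,\alpha}F_1$ with $\alpha=e^{-\ell^2/4}$.*

*Proof.* The masses $\int f_i$ lie in $[3/4,5/4]$ and differ by $|\int R|\le\delta/\sqrt u$. So $F_1-F_0$ has a representation of the same form, with $c\delta$ in place of $\delta$ and a remainder of integral zero. By Lemma 5, $F_1-F_0=\operatorname{div}U$ with $|U|\le c_1\delta\hat g$.

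On $E=B_{\ell\sqrt u}(m)$ we have $F_i\ge\hat g/4$ by (6). Put
$$\nu=\mathbf 1_{E^c}\,\hat g/4,\qquad H_\lambda=(1-\lambda)F_0+\lambda F_1+\nu,\qquad\delta'=4c_1\delta .$$
Then $\delta'H_\lambda\ge|U|$ everywhere and $\int\nu\le\alpha$.

Let $A$ be a nonempty closed set and $d_A$ the distance to $A$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[\epsilon,\infty)$. Since $|\nabla d_A|\le1$,
$$\frac d{d\lambda}\int\chi(d_A-\lambda\delta')\,H_\lambda\ \ge\ \int|\chi'(d_A-\lambda\delta')|\,\big(\delta'H_\lambda-|U|\big)\ \ge\ 0.$$
We compare $\lambda=0$ with $\lambda=1$ and let $\epsilon\to0$. This gives $\int_AF_0\le\int_{\{d_A\le\delta'\}}F_1+\alpha$. Strassen's theorem (F1) completes the proof. ∎

Consider a dyadic interval of length $2T\ge2h$. Let $\pi(x,y)$ be the conditional law of $Y^{2h}$ at its midpoint, given the values $x,y$ at its endpoints. Define $\pi'(x,y)$ in the same way for $Y^h$.

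**Lemma 8.** *There is $\delta_*\prec\eta h$ with the following property. Let $|y-x|\le\ell\sqrt{2T}$, $|x'-x|\le h$ and $|y'-y|\le h$. Put $\xi=(x'-x+y'-y)/2$. If $Z\sim\pi(x,y)$ and $Z'\sim\pi'(x',y')$, then*
$$Z\approx_{\delta_*,\alpha}Z'-\xi,\qquad\alpha=e^{-\ell^2/4}.$$
*Moreover, $Y_1^{2h}\approx_{\delta_*,\alpha}Y_1^h$.*

*Proof.* The last claim follows from Lemma 1, (17) and Lemma 7.

Let $m=(x+y)/2$, $\hat\varphi=\varphi_{T/2}(\cdot-m)$ and $\hat g=g_{T/2}(\cdot-m)$. For $\lambda\in[0,1]$ put
$$x_\lambda=x+\lambda(x'-x),\qquad y_\lambda=y+\lambda(y'-y),\qquad z_\lambda=z+\lambda\xi,\qquad N_\lambda=\varphi_{2T}(x_\lambda,y_\lambda).$$
We have $z_\lambda-(x_\lambda+y_\lambda)/2=z-m$ and $|y_\lambda-x_\lambda|\le2\ell\sqrt{2T}$. With (6) it follows that, for all $z$,
$$\frac{\varphi_T(x_\lambda,z_\lambda)\varphi_T(z_\lambda,y_\lambda)}{N_\lambda}=\hat\varphi(z),\qquad\frac{g_T(x_\lambda,z_\lambda)g_T(z_\lambda,y_\lambda)}{N_\lambda}\le e^2\hat g(z),\qquad|\partial_\lambda\ln N_\lambda|\prec\frac h{\sqrt T}.\tag{20}$$

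*Moving the endpoints.* Put $f^\lambda(z)=q_T(x_\lambda,z_\lambda)q_T(z_\lambda,y_\lambda)/N_\lambda$. The density of $Z'-\xi$ is proportional to $f^1$, and $|f^\lambda-\hat\varphi|\prec\eta\hat g$ by Lemma 1.

Define $\tilde f^\lambda$ in the same way with $\tilde q_T$ in place of $q_T$. By Lemma 3 and (20), $f^\lambda-\tilde f^\lambda=O(\eta hT^{-1/2}\hat g)$. The difference $\tilde f^\lambda-\hat\varphi$ is a sum of three products, each containing a factor $\tilde q_T-\varphi_T$. Since $\hat\varphi$ does not depend on $\lambda$, Lemma 3 and (20) give $\partial_\lambda\tilde f^\lambda=O(\eta hT^{-1/2}\hat g)$. Hence
$$f^1-f^0=O(\eta hT^{-1/2}\hat g).\tag{21}$$

*Changing the step size, $T\ge2h$.* The density of $Z$ is proportional to
$$f(z)=(1-\zeta_T(y))\,p_T(x,z)\,p_T(z,y)/N_0,$$
and $|f-\hat\varphi|\prec\eta\hat g$. We apply (18) to the pair $(z,y)$, then Lemma 3, and then (17) to the pair $(x,z)$. This gives
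$$f(z)-f^0(z)=\frac{(p_T-q_T)(x,z)\,\tilde q_T(z,y)}{N_0}+O\Big(\frac{\eta h}{\sqrt T}\hat g\Big)=\operatorname{div}_z\frac{V_T(x,z)\,\tilde q_T(z,y)}{N_0}+O\Big(\frac{\eta h}{\sqrt T}\hat g\Big).$$
The field under the divergence is $O(\eta h\hat g)$.

*Changing the step size, $T=h$.* Now the density of $Z$ is proportional to $f(z)=k_{\theta(x)}(z-x)k_{\theta(x)}(y-z)/N_0$. By (7),
$$|k_{\theta(x)}-k_{\theta(z)}|\prec\eta\,(\sqrt h+|x-z|)\,g_h .$$
Thus $f-f^0=O(\eta\sqrt h\,\hat g)=O(\eta hT^{-1/2}\hat g)$, and again $|f-\hat\varphi|\prec\eta\hat g$.

In both cases (21) shows that Lemma 7 applies to $f$ and $f^1$, with $u=T/2$ and $\delta\prec\eta h$. ∎

**Lemma 9.** *For admissible $h\le1/2$ we have $Y^{2h}\approx_{h,\alpha}Y^h$ with $\alpha=e^{-c\ell^2}$.*

*Proof.* Both processes start at $0$. We couple their values at time $1$ by Lemma 8.

Suppose both have been constructed on the dyadic grid of mesh $2T\ge2h$. For each interval of this grid we draw the pair of midpoint values, conditionally independently over the intervals. We use the coupling of Lemma 8 if the endpoint values satisfy its hypotheses, and the product coupling otherwise. These couplings can be chosen measurably by (F1). By the Markov property of the two chains, both processes obtain the correct law on the grid of mesh $h$.

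The construction involves at most $2/h\le2e^\ell$ dyadic intervals. By (F2) and a union bound, the following hold outside an event of probability at most $e^{-c\ell^2}$.

- The increment of $Y^{2h}$ over each dyadic interval $J$ of length at least $h$ is at most $\ell\sqrt{|J|}$.
- Every coupling from Lemma 8 that is used achieves its bound $\delta_*$.

On this event let $d_j$ be the maximal distance of the two processes on the grid of mesh $2^{-j}$. We have $d_0\le\delta_*$. If $d_j\le h$, then Lemma 8 applies on every interval, with $|\xi|\le d_j$, so that $d_{j+1}\le d_j+\delta_*$. There are at most $2\ell$ levels, and $2\ell\delta_*\le h/2$ for large $\kappa$. By induction, the distance on the grid of mesh $h$ is at most $h/2$.

It remains to fill in the paths. Given the grid values, each process equals, on each interval of length $h$, its linear interpolant plus $a^{1/2}(\bar x)$ times an independent Brownian bridge. Here $\bar x$ is the value of that scheme at its most recent grid point. We use the same bridges for both processes.

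On the event above, the two points $\bar x$ differ by $O(\sqrt h)$. So the two matrices $a^{1/2}(\bar x)$ differ by $O(\eta\sqrt h)$. By (F2), all bridges are bounded by $\ell\sqrt h$, except with probability $e^{-c\ell^2}$. The additional distance is $O(\eta h)$ and hence at most $h/2$. ∎

*Proof of Proposition 1.* We first remove the smoothness assumption from Lemma 9. Let $a_\epsilon$ and $b_\epsilon$ be mollifications of $a$ and $b$. Add to $b_\epsilon$ the function $(b(0)-b_\epsilon(0))\chi(\cdot/\epsilon)$, where $\chi$ is a fixed smooth bump function with $\chi(0)=1$. The resulting coefficients satisfy (5) with $c\eta$ in place of $\eta$, which we accommodate by increasing $\kappa$ by one.

As $\epsilon\to0$, the drifts converge to $b$ almost everywhere and at $0$, and $a_\epsilon\to a$ uniformly. By Scheffé's lemma, the laws of the Euler chains converge in total variation. Given the chain, the path consists of Brownian bridges whose covariances converge. So the laws of the time-continuous schemes converge weakly. By (F1), Lemma 9 holds for $b$ and $a$.

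Let $h_*\in[e^{-\ell},2e^{-\ell})$ be the smallest admissible step size. Applying Lemma 9 at most $2\ell$ times, we get
$$Y^h\approx_{h,\alpha}Y^{h_*},\qquad\alpha=2\ell e^{-c\ell^2}.\tag{22}$$

A crude comparison of $Y^{h_*}$ with $Y$ now suffices. We use Girsanov's theorem, as in [24]. Let $Z$ and $Z'$ be the solution and the Euler scheme with step size $h_*$ for the equation without drift, both driven by $W$. Write $\underline t=h_*\lfloor t/h_*\rfloor$. Since $a^{1/2}$ is Lipschitz continuous,
$$\mathbb E\|Z-Z'\|_\infty^2+\sup_t\mathbb E|Z_t-Z'_{\underline t}|^2\le ch_*.$$
Let $\vartheta=a^{-1/2}b$. Let $\mathcal E$ and $\mathcal E'$ be the stochastic exponentials at time $1$ of $\int\vartheta(Z_t)\cdot dW_t$ and $\int\vartheta(Z'_{\underline t})\cdot dW_t$. Then $Z$ has the law of $Y$ under $\mathcal E\,d\mathbb P$, and $Z'$ has the law of $Y^{h_*}$ under $\mathcal E'd\mathbb P$. From $|\vartheta|\le1$ and $|e^x-e^y|\le(e^x+e^y)|x-y|$ we get
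$$\big(\mathbb E|\mathcal E-\mathcal E'|\big)^2\le c\int_0^1\mathbb E\big|\vartheta(Z_t)-\vartheta(Z'_{\underline t})\big|^2dt.\tag{23}$$

The support condition on $b$ gives $|D\vartheta|(\mathbb R^d)\prec1$. Put $\rho=h_*^{1/4}$. The mollification $\vartheta_\rho$ at scale $\rho$ has Lipschitz constant $c/\rho$ and satisfies $\|\vartheta-\vartheta_\rho\|_{L^1}\prec\rho$. For $t\ge\rho^{1/d}$, the densities of $Z_t$ and $Z'_{\underline t}$ are at most $c\rho^{-1/2}$, by (F3) and Lemma 1. Hence the right-hand side of (23) is $O(\rho^{1/d}+\rho^{1/2}+h_*\rho^{-2})$, and so it is at most $e^{-c\ell}$.

For every closed set $A$ of paths we conclude that
$$\mathbb P(Y\in A)\le\mathbb P\big(\operatorname{dist}(Y^{h_*},A)\le\rho\big)+\mathbb E|\mathcal E-\mathcal E'|+\mathbb E\big[\mathcal E'\mathbf 1_{\{\|Z-Z'\|_\infty>\rho\}}\big].$$
The last two terms sum to at most $e^{-c\ell}$, and $\rho\le2e^{-\ell/4}$. Now (F1) and (22) give the proposition. ∎

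### 3.6. Proof of Theorems 1 and 2

Let $X^x$ and $\widehat X_n^x$ denote the solution and the Euler scheme started at $x$. Under either set of assumptions, (F4) and (F5) give linear growth of the coefficients and
$$\big(\mathbb E\|X^x-X^y\|_\infty^p\big)^{1/p}\le c\,|x-y|.\tag{24}$$
By linear growth, the $L_p$-norms of $\|X^x\|_\infty$ and $\|\widehat X^x_n\|_\infty$ are at most $c(1+|x|)$, uniformly in $n$.

**Step 1: (R) implies (4).** Let $0<s<r\le\min(1,\operatorname{reach}(\Theta)/2)$, and let $\operatorname{pr}$ be the projection onto $\Theta$. By (F6), the map
$$y\mapsto\operatorname{pr}(y)+\tfrac sr\,(y-\operatorname{pr}(y))$$
takes $\{\operatorname{dist}(\cdot,\Theta)\le r\}$ onto $\{\operatorname{dist}(\cdot,\Theta)\le s\}$. It is $2$-Lipschitz, moves points by at most $r$, and contracts the normal direction by the factor $s/r$. So its Jacobian is at most $2^{d-1}s/r$, and $B_r(x)\cap\{\operatorname{dist}(\cdot,\Theta)\le s\}$ has volume at most $csr^{d-1}$.

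Let $|z|=s$ be small. If $\operatorname{dist}(y,\Theta)>s$, then $|\mu(y+z)-\mu(y)|\le cs$. Otherwise this difference is at most $c$. Hence $\int_{B_r(x)}|\mu(y+z)-\mu(y)|\,dy\le c|z|r^{d-1}$. Letting $z\to0$ gives (4) for these $r$, and a covering argument gives it for all $r\le1$.

**Step 2: one block.** It suffices to consider large $n$. Put $\ell=(\ln n)^2$.

- For Theorem 1, let $E=\mathbb R^d$ and let $\Lambda\ge1$ be a constant.
- For Theorem 2, let $\beta=\delta/(3d+5)$, $E=B_{n^\beta}(0)$ and $\Lambda=cn^\beta$.

In both cases we choose the constant so that $|\mu|+|\sigma|\le\Lambda$ within distance $1$ of $E$.

Let $N$ be a power of two and $\tau=N/n$, with $2\ell\Lambda\sqrt\tau\le1$. Fix $x\in E$ and put $\Sigma=\sigma(x)$. The process $\tau^{-1/2}\Sigma^{-1}(X^x_{\tau t}-x)$, $t\in[0,1]$, has drift and diffusion matrix
$$b^\circ(y)=\sqrt\tau\,\Sigma^{-1}\mu(x+\sqrt\tau\Sigma y),\qquad a^\circ(y)=\Sigma^{-1}(\sigma\sigma^\top)(x+\sqrt\tau\Sigma y)\,\Sigma^{-\top}.$$
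The same rescaling turns $\widehat X_n^x$ into the corresponding Euler scheme with step size $1/N$. The laws of both processes depend only on $b^\circ$ and $a^\circ$.

Let $\Pi$ be the projection onto the closed ball of radius $\ell$, and put
$$b(y)=\min\big(1,(2-|y|/\ell)_+\big)\,b^\circ(y),\qquad a=a^\circ\circ\Pi.$$
By (C), $|\Sigma^{-1}|\le c$ and $|\det\Sigma|\ge1/c$. Therefore $|b|\le c\Lambda\sqrt\tau$, the Lipschitz constant of $a$ is at most $c\Lambda^2\sqrt\tau$, and $|a-I|\le c\ell\Lambda^2\sqrt\tau$. A change of variables and (4) give, for $r\le1$,
$$|Db^\circ|(B_r(y))\le c\,\tau^{1-d/2}\Lambda\,K(\sqrt\tau\Lambda r)^{d-1}\le c\Lambda^d\sqrt\tau\,r^{d-1}.$$
So (5) holds with $\eta=c_0\ell\Lambda^{d+1}\sqrt\tau$, for some $c_0\ge2$ independent of $n$ and $x$.

We choose $N$ as the largest power of two for which $\eta\le\ell^{-\kappa}$. This is possible for large $n$, and
$$\tau^{-1}\le c\,\ell^{2\kappa+2}\Lambda^{2d+2}.\tag{25}$$

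The cut-off does not change the laws of the solution and the scheme until they leave $B_\ell(0)$; for the solution, see (F4). By (F2), they leave this ball with probability at most $e^{-c\ell^2}$. We apply Proposition 1 with $h=1/N$, noting that $2e^{-\ell/4}\le1/N$. After undoing the scaling we obtain, on $[0,\tau]$,
$$X^x\approx_{\epsilon_n,\alpha_n}\widehat X_n^x,\qquad\epsilon_n=\frac{2\Lambda}{n\sqrt\tau},\qquad\alpha_n=e^{-c(\ln n)^2}.\tag{26}$$
Choose such couplings measurably in $x\in E$, and take the product coupling for $x\notin E$.

**Step 3: concatenation.** Let $M=\lceil1/\tau\rceil$. For $0\le j\le M$ let $H^j$ be the process on $[0,1]$ that follows the Euler scheme until time $j\tau\wedge1$ and the SDE afterwards. Then $H^0$ has the law of $X$, and $H^M$ has the law of $\widehat X_n$.

We couple $H^j$ and $H^{j+1}$ as follows. They agree until time $j\tau$. On the next block we use the coupling from Step 2. Afterwards both solve the SDE with the same new Brownian motion.

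The numbers $\alpha_n$ and $\max_{j<M}\mathbb P(\widehat X_{n,j\tau}\notin E)$ decay faster than every power of $n$. By (26), the moment bounds and the Cauchy–Schwarz inequality, the $L_p$-norm of the supremum distance on the block is at most $\epsilon_n+c/n$. With (24) it follows that
$$\big(\mathbb E\|H^j-H^{j+1}\|_\infty^p\big)^{1/p}\le c\,\epsilon_n .$$
We glue these couplings, which do not depend on $p$. By (25),
$$\big(\mathbb E\|H^0-H^M\|_\infty^p\big)^{1/p}\le\frac{c\,\Lambda}{n\,\tau^{3/2}}\le c\,\frac{\Lambda^{3d+4}(\ln n)^{6\kappa+6}}n .$$
This is the bound of Theorem 1, with $\gamma=6\kappa+6$. For $\Lambda=cn^\beta$ it is at most $cn^{-1+\delta}$.

By the transfer theorem in (F1), there is a process $H$ on $\Omega$ such that $(X,H)$ has the law of $(H^0,H^M)$. Since $\sigma$ is invertible, (2) can be solved for the driving path. Applied to $H$, this yields a Brownian motion $W^n$ with $H=\widehat X_n^{W^n}$. ∎

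### 3.7. Proof of Theorem 3

**(i)** We compare maximal increments, as in the classical argument that the Komlós–Major–Tusnády rate is optimal. Let $\sigma=2+\tanh$, $\mu=\sigma\sigma'/2$, $x_0=0$ and $F(x)=\int_0^x1/\sigma$. By Itô's formula, $F(X_t)=W_t$. The functional
$$\Phi(w)=\max_{0\le i<n}\big(F(w_{(i+1)/n})-F(w_{i/n})\big)$$
has Lipschitz constant at most $2$. With $\xi_i=W_{(i+1)/n}-W_{i/n}$ and $M=\max_i\xi_i$ we have $\Phi(X)=M$.

For $Z=\widehat X_n^W$, Taylor's formula gives
$$F(Z_{(i+1)/n})-F(Z_{i/n})\le\xi_i-\tfrac12\sigma'(Z_{i/n})\,\xi_i^2+c\,(1/n+|\xi_i|^3).$$
There is $R$ such that the event $A=\{\|Z\|_\infty\le R,\ \sqrt{\ln(n)/n}\le M\le1\}$ has probability at least $1/2$ for large $n$. Put $\lambda=\sigma'(R)\in(0,1]$. We have $\sigma'>0$ everywhere and $\sigma'\ge\lambda$ on $[-R,R]$. Moreover, $x-\lambda x^2/2$ is increasing for $x\le1$. Therefore
$$\Phi(Z)\le M-\mathbf 1_A\frac{\lambda\ln n}{2n}+c\Big(\frac1n+\max_i|\xi_i|^3\Big).$$
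Taking expectations, we get $2\mathcal W_1(X,\widehat X_n)\ge\mathbb E\Phi(X)-\mathbb E\Phi(Z)\ge\lambda\ln(n)/(4n)-c/n$.

**(ii)** Let $f(x)=\sqrt{1+x_+^2}-1$ and $f''(x)=(1+x^2)^{-3/2}\mathbf 1_{\{x>0\}}$. Take $x_0=0$ and
$$\mu(x)=\begin{pmatrix}0\\ f''(x_1)/2\end{pmatrix},\qquad\sigma(x)=\begin{pmatrix}1&0\\ f'(x_1)&0\end{pmatrix}.$$
Conditions (A) and (B) hold, and (R) holds with $\Theta=\{x_1=0\}$. By Itô's formula, $X$ stays on the graph of $f$.

Put $h=1/n$. The first component of $Z$ is a scalar Brownian motion $B$. Since $|f'|\le1$, we have $2|X_1-Z_1|\ge|R|$, where
$$R=f(B_1)-Z_1^{(2)}=\sum_{i<n}r\big(B_{ih},B_{(i+1)h}\big),\qquad r(x,y)=f(y)-f(x)-f'(x)(y-x)-\tfrac12f''(x)\,\omega .$$
Here $\omega=h$ for the Euler scheme and $\omega=(y-x)^2$ for the Milstein scheme.

Condition on $B_1$ and on the values of $B$ at the even grid points. The variables
$$R_i=r\big(B_{2ih},B_{(2i+1)h}\big)+r\big(B_{(2i+1)h},B_{(2i+2)h}\big),\qquad0\le i<\lfloor n/2\rfloor,$$
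are then independent, and $R-\sum_iR_i$ is constant.

Suppose that $B_{2ih}$ and $B_{(2i+2)h}$ lie in $[-2\sqrt h,-\sqrt h]$, and put $z=B_{(2i+1)h}$. If $z<0$, then $R_i=0$. If $0<z\le\sqrt h/10$, then
$$R_i\le f'(z)\,\big(z-B_{(2i+2)h}\big)-\tfrac12f''(z)\,h\le0.21h-0.49h\le-h/4 .$$
Both events have conditional probability at least $c>0$. So the conditional variance of $R_i$ is at least $ch^2$.

For each $i\ge1$, the assumed position of the two endpoints has probability at least $c\sqrt h$. Hence $\mathbb ER^2\ge cnh^{5/2}=cn^{-3/2}$. ∎

## 4. Examples

Each drift below satisfies (A), so Theorem 1 applies with any $\sigma$ satisfying (B) and (C). The bounded Borel values of $\mu$ on null sets are arbitrary.

**Example 1 (scalar equations).** For $d=1$, every function of bounded variation satisfies (A). Take $\mu=\mathbf 1_{[0,\infty)}$ and $\sigma=1$. Every approximation of $X_1$ based on $W$ at $n$ fixed times has $L_1$-error at least $cn^{-3/4}$ [22]. In contrast, the Euler path has Wasserstein error at most $c(\ln n)^\gamma/n$.

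**Example 2 (piecewise Lipschitz drift).** Let $\mu=\sum_{i=1}^mf_i\mathbf 1_{K_i}$, where the $f_i$ are bounded and Lipschitz continuous and each $K_i$ is a convex Borel set or a bounded Lipschitz domain. The perimeter of $K_i$ in a ball of radius $r\le1$ is at most $cr^{d-1}$, so (4) holds. This covers drifts that depend on the ranking of the coordinates, as well as feedback controls that switch along finitely many hyperplanes. The discontinuity set need not have positive reach.

**Example 3 (non-smooth convex potentials).** Let $U$ be convex and Lipschitz continuous, and let $-\mu$ be a Borel selection of its subdifferential. The Hessian of $U$ is a positive semidefinite measure, so $|D\mu|\le c\,\Delta U$. Let $\chi\ge0$ be a smooth cut-off with $\chi=1$ on $B_r(x)$, support in $B_{2r}(x)$ and $|\nabla\chi|\le c/r$. Then
$$\Delta U(B_r(x))\le\int|\nabla U||\nabla\chi|\le cr^{d-1}.$$
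In this example the discontinuities of $\mu$ may be dense.

## 5. Appendix: known results used in the proofs

**(F1) Couplings.** Let $\nu,\nu'$ be laws on a Polish space.

- By Strassen's theorem [9, Theorem 11.6.2], $\nu\approx_{\delta,\alpha}\nu'$ if and only if $\nu(A)\le\nu'(\operatorname{dist}(\cdot,A)\le\delta)+\alpha$ for all closed $A$.
- Couplings with a common marginal can be glued. Hence $\delta$ and $\alpha$ add up along a chain of such relations.
- For fixed $\delta,\alpha$, the set of triples consisting of two laws and such a coupling is weakly closed, and tight families of marginals have tight families of couplings. So the relation is preserved under weak limits, and the coupling can be chosen as a Borel function of the two laws [15, Theorem 18.18].
- If $U$ has law $\nu$ and is independent of a uniform random variable, then every coupling of $\nu$ and $\nu'$ is the law of $(U,V)$ for some $V$ on the same space [14, Theorem 6.10].

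**(F2) Exponential martingale inequality.** Let $Z$ be an Itô process with drift bounded by $1$ and diffusion matrix at most $2I$. For $T\le1$ and $\ell\ge\ell_0(d)$,
$$\mathbb P\Big(\sup_{s\le t\le s+T}|Z_t-Z_s|\ge\ell\sqrt T/2\Big)\le e^{-c(d)\ell^2}.$$

**(F3) Density bound** [12, Chapter 6]. Let $|a-I|\le1/2$ and let $a$ have Lipschitz constant at most $1$. For $t\le1$, the solution of $dZ=a^{1/2}(Z)dW$ has at time $t$ a density bounded by $c(d)t^{-d/2}$.

**(F4) Well-posedness and stability.** Let $\mu$ be bounded and Borel, and assume (B) and (C). Then (1) has a unique strong solution for every initial value [27]. The estimate (24) holds for all $p\ge1$; see [28, Theorem 1.1] and [13]. Suppose a second equation has locally bounded coefficients that agree with $\mu$ and $\sigma\sigma^\top$ on an open ball containing the initial value. Then each of its solutions has the same law as $X$ up to the exit time from that ball [26, Theorem 10.1.1].

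**(F5) Consequences of (R)** [25, Lemma 1, Proposition 1 and Corollary 1]. Under (R), the coefficients have linear growth and (1) has a unique strong solution. There is a bi-Lipschitz bijection $G$ of $\mathbb R^d$, independent of the initial value, such that $G(X)$ solves an SDE with Lipschitz continuous coefficients. In particular, (24) holds.

**(F6) Positive reach** [11, Theorem 4.8]. Let $r\le\operatorname{reach}(\Theta)/2$ be finite. The projection onto $\Theta$ is $2$-Lipschitz on $\{\operatorname{dist}(\cdot,\Theta)\le r\}$. Moreover, $\operatorname{pr}(x+v)=x$ for every $x\in\Theta$ and every normal vector $v$ at $x$ with $|v|\le r$.
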